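\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\HOSC}{\mathrm{HOSC}}
\newcommand{\HOS}{\mathrm{HOS}}
\newcommand{\GOSC}{\mathrm{GOSC}}
\newcommand{\GOS}{\mathrm{GOS}}
\newcommand{\FOSC}{\mathrm{FOSC}}
\newcommand{\FOS}{\mathrm{FOS}}
\newcommand{\PCFC}{\mathrm{PCFC}}
\newcommand{\PCF}{\mathrm{PCF}}
\newcommand{\Unit}{\mathrm{Unit}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Bool}{\mathrm{Bool}}
\newcommand{\rf}{\mathrm{ref}\,}
\newcommand{\cont}{\mathrm{cont}\,}
\newcommand{\callcc}{\mathrm{call/cc}}
\newcommand{\throw}[2]{\mathrm{throw}\ #1\ \mathrm{to}\ #2}
\newcommand{\lett}[1]{\mathrm{let}\ #1\ \mathrm{in}\ }
\newcommand{\ifte}[3]{\mathrm{if}\ #1\ \mathrm{then}\ #2\ \mathrm{else}\ #3}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\err}{\mathit{err}}
\newcommand{\ter}{\mathit{ter}}
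\newcommand{\aend}{\mathsf{end}}
\newcommand{\aerr}{\mathsf{err}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\era}[1]{\lfloor #1\rfloor}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Rec}{\mathbf{Rec}}
\newcommand{\Succ}{\mathbf{Succ}}
\newcommand{\tp}{\mathit{top}}
\newcommand{\clk}{\mathit{clk}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\match}{\mathsf{match}}

\begin{document}
\title{Trace models of state and control\\ for all terms and all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Trace models for all terms and all types}
\institute{}
\maketitle

\begin{abstract}
We study how programs with higher-order references and $\callcc$ are tested by contexts from eight call-by-value languages. These have higher-order, ground, first-order or no store, each with or without $\callcc$. Jaber and Murawski gave trace models for four of the languages, for programs that exchange neither references nor continuations with the context.

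We first show that three of their four full abstraction results are false as stated: a context that runs a program twice can use the effects of one copy to test the other. We then prove full abstraction for all eight context languages, for both error- and termination-based testing, with no restriction on the program. In the four original cases, error-based approximation is inclusion of the traces of the program's thunk. For first-order and stateless contexts, traces are compared through the part that the context can observe.
\end{abstract}

\section{Introduction}

Whether two programs are contextually equivalent depends on the language in which contexts are written. Game semantics explains this dependence through conditions on the moves of the context (O) against the program (P). Visibility reflects the lack of higher-order store~\cite{AHM98}, bracketing the lack of control~\cite{Lai97}, and innocence the lack of state~\cite{HO00}. Operational game semantics obtains the moves directly, as labels of a transition system (LTS) built on the reduction rules.

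Jaber and Murawski~\cite{JM21} developed this approach for $\HOSC$, a language with general references and continuations. Contexts come from $\HOSC$ or from its fragments $\GOSC$ (ground store), $\HOS$ (no control) and $\GOS$ (both restrictions). Their main result states that, in each case, contextual approximation of $\HOSC$ terms coincides with trace inclusion. It concerns \emph{cr-free} terms. Such a term contains no continuation constants, and neither its type nor the types of its free variables mention references or continuations. They name richer boundary types as a possible extension, and explain why their method does not cover stateless contexts.

In this paper we remove both limitations. Before doing so, we have to correct the statement. The models of~\cite{JM21} run the term once, relying on a lemma which says that closed instances of use (CIU) suffice for testing. That lemma fails when the term has effects that the context lacks, and so does full abstraction for $\GOSC$, $\HOS$ and $\GOS$ contexts (Theorem~\ref{thm:false}). Without control in contexts, no fixed number of runs is enough (Proposition~\ref{prop:k}). We therefore take the traces of the \emph{thunk} of a term, which O may run as often as it wishes.

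Our main result (Theorem~\ref{thm:main}) covers eight context languages $\xx$: the four above, two with first-order store and two without store. It covers both observations $\yy$, termination and error. For \emph{all} $\HOSC$ terms whose boundary types belong to $\xx$,
\[
M_1\lesssim^\xx_\yy M_2
\quad\text{iff}\quad
\forall t\in\Succ^\xx_\yy(M_1)\ \ \exists u\in\Succ^\xx_\yy(M_2).\ \ \Rec_\xx(u)\subseteq\Rec_\xx(t).
\]
Here $\Succ^\xx_\yy(M)$ consists of the successful traces in which O obeys the discipline of $\xx$, and $\Rec_\xx(t)$ lists what O has seen and done in $t$. Both are defined without reference to contexts. For $\xx\in\{\HOSC,\GOSC,\HOS,\GOS\}$ and error-based testing, the condition reduces to trace inclusion (Corollary~\ref{cor:incl}).

\section{$\HOSC$}\label{sec:hosc}

\paragraph{Syntax}
We use the language of~\cite{JM21}, with its standard typing rules.
\[
\begin{array}{rcl}
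\sigma,\tau &::=& \Unit\mid\Int\mid\Bool\mid\rf\tau\mid\sigma\times\tau\mid\sigma\to\tau\mid\cont\tau\\
V &::=& ()\mid\true\mid\false\mid n\mid x\mid\ell\mid\tup{V,V}\mid\lambda x.M\mid\mathrm{rec}\,y(x).M\mid\cont K\\
M,N &::=& V\mid\tup{M,N}\mid\pi_iM\mid MN\mid\rf M\mid{!M}\mid M:=N\mid M=N\mid M\oplus N\\
&&\mid\ \ifte{M}{N}{N'}\mid\callcc(x.M)\mid\throw{M}{N}
\end{array}
\]
Here $\oplus$ ranges over arithmetic operations and comparisons, $M=N$ compares locations, and $K$ ranges over left-to-right call-by-value evaluation contexts with hole $\bullet$. The constant $\cont K$ has type $\cont\tau$ if $K$ accepts a $\tau$, whatever its result type. We use $\mathrm{let}$ and sequencing as abbreviations, and $\Omega$ for a divergent term.

\paragraph{Operational semantics}
Reduction acts on pairs $(M,h)$ of a term and a heap in the usual way. The rules for control are
\[
\begin{array}{rcl}
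(K[\callcc(x.M)],h)&\to&(K[M\{\cont K/x\}],h),\\
(K[\throw{V}{\cont K'}],h)&\to&(K'[V],h).
\end{array}
\]
Fix a variable $\err:\Unit\to\Unit$. We write $M\Downarrow_\ter$ if $(M,\emptyset)$ reduces to a value, and $M\Downarrow_\err$ if it reduces to a term of the form $K[\err\,()]$.

\begin{definition}
The eight languages $\xx$ are determined by the types $\tau$ for which $\rf\tau$ may be formed, and by whether $\mathrm{cont}$ types are allowed.
\[
\begin{array}{l|l|c|c}
\text{store}&\text{stored types}&\text{ no control }&\text{ control }\\\hline
\text{higher-order }&\text{all}&\HOS&\HOSC\\
\text{ground}&\iota::=\Unit\mid\Int\mid\Bool\mid\rf\iota\ &\GOS&\GOSC\\
\text{first-order}&\Unit,\Int,\Bool&\FOS&\FOSC\\
\text{none}&\text{none}&\PCF&\PCFC
\end{array}
\]
A term or context belongs to $\xx$ if its typing derivation uses only $\xx$-types. A $\HOSC$ term $\Gamma\vdash M:\tau$ has an \emph{$\xx$ boundary} if $\tau$ and the types in $\Gamma$ are $\xx$-types.
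\end{definition}

As in~\cite{JM21}, terms and contexts in source programs contain no locations, and $\err\notin\dom\Gamma$. A context $C$ is a term with one hole, which may lie under binders.

\begin{definition}[Contextual Approximation]
Let $\Gamma\vdash M_1,M_2:\tau$ be $\HOSC$ terms with an $\xx$ boundary, and let $\yy\in\{\ter,\err\}$. We write $M_1\lesssim^\xx_\yy M_2$ if $C[M_1]\Downarrow_\yy$ implies $C[M_2]\Downarrow_\yy$ for every well-typed closing $\xx$-context $C$. When $\yy=\err$, the variable $\err$ may occur free in $C$.
\end{definition}

The boundary condition only ensures that $\xx$-contexts can be typed around the terms. It is the sole hypothesis of our main theorem.

A \emph{CIU test} substitutes values for the free variables and runs the term once, with an evaluation context and a heap, all built from $\xx$ syntax. The CIU Lemma of~\cite{JM21} asserts that these tests determine $\lesssim^\xx_\yy$.

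\begin{theorem}\label{thm:false}
For each $\xx\in\{\GOSC,\HOS,\GOS\}$ there are cr-free terms $M_1,M_2$ that have the same traces in the $\xx[\HOSC]$ model of~\cite{JM21}, although $M_1\not\lesssim^\xx_\ter M_2$ and $M_1\not\lesssim^\xx_\err M_2$. The separating context can be chosen in $\PCF$.
\end{theorem}

\begin{example}\label{ex:two}
The concluding section of~\cite{JM21} presents the following terms, with $f:((\Unit\to\Unit)\to\Unit)\to\Unit$, as equivalent in $\HOS$ contexts.
\[
\begin{array}{rcl}
M_1&=&\lett{b=\rf\false}\callcc\big(y.\ f(\lambda g.\,b:=\true;g();\throw{()}{y});\\
&&\hspace{12em}\ifte{!b}{()}{\Omega}\big)\\
M_2&=&\callcc\big(y.\ f(\lambda g.\,g();\throw{()}{y});\ \Omega\big)
\end{array}
\]
Consider the $\PCF$ context
\[
C_0=\lett{z=\lambda f.\bullet}z\,\big(\lambda h.\ z\,(\lambda h'.\ h\,(\lambda\_.\ h'\,(\lambda\_.())))\big).
\]
In $C_0[M_1]$, the call to $h$ sets the flag $b$ of the outer copy. The call to $h'$ then throws to the continuation of the inner copy, which skips the throw of the outer one. So the outer call to $f$ returns with $b$ set, and $C_0[M_1]$ terminates. In $C_0[M_2]$ the same jump leads to $\Omega$.
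\end{example}

Appendix~\ref{apx:false} completes the proof of Theorem~\ref{thm:false}. The gap in~\cite{JM21} lies in the proof that CIU approximation is preserved by $\lambda$-abstraction. There the hypothesis is applied to an evaluation context that may contain further copies of $M_2$, and such a context need not belong to $\xx$. Our counterexamples do not affect the case $\xx=\HOSC$, or the characterisations of the CIU preorders in~\cite{JM21}.

We replace the CIU Lemma as follows. For $\Gamma=x_1:\sigma_1,\dots,x_k:\sigma_k$, the \emph{thunk} of $\Gamma\vdash M:\tau$ is the closed value
\[
M^\lambda=\lambda x_1\cdots\lambda x_k.\lambda\_^{\Unit}.M
\quad\text{of type}\quad
\theta=\sigma_1\to\cdots\to\sigma_k\to\Unit\to\tau .
\]
An \emph{$\xx$-test} is an $\xx$-term $N$ whose free variables are among $z:\theta$ and, when errors are observed, $\err$.

\begin{lemma}\label{lem:thunk}
$M_1\lesssim^\xx_\yy M_2$ iff $N\{M_1^\lambda/z\}\Downarrow_\yy$ implies $N\{M_2^\lambda/z\}\Downarrow_\yy$ for all $\xx$-tests $N$.
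\end{lemma}
\begin{proof}
Given $N$, the $\xx$-context $C=(\lambda z.N)(\lambda x_1\cdots\lambda x_k.\lambda\_.\bullet)$ satisfies $(C[M],\emptyset)\to(N\{M^\lambda/z\},\emptyset)$. Given $C$, take $N=C[z\,x_1\cdots x_k\,()]$. Then $C[M]$ is obtained from $N\{M^\lambda/z\}$ by contracting $k+1$ $\beta_v$-redexes. Contracting a $\beta_v$-redex anywhere in a $\HOSC$ program affects neither observation. This standard fact follows from the CIU theorem for unrestricted contexts (\cite{Tal98}, and~\cite{JM21} for $\xx=\HOSC$). \qed
\end{proof}

\section{HOSC[HOSC]}\label{sec:lts}

This section defines one LTS that serves for both thunks and tests. We fix the type $\theta$ throughout.

\subsection{Names and abstract values}

We use three kinds of \emph{atoms}: function names $f:\sigma\to\tau$, continuation names $c:\sigma$, and locations $\ell:\rf\sigma$. The first two kinds are called \emph{names}. Every atom has an \emph{owner}, O or P, and there are infinitely many atoms of each kind, type and owner. We treat $z$ as a function name owned by P. A \emph{renaming} is a permutation of atoms that preserves kinds, types and owners, and fixes $z$.

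\emph{Abstract values} are given by
\[
A,B::=()\mid\true\mid\false\mid n\mid\ell\mid f\mid c\mid\tup{A,B}.
\]
As an abstract value, $c:\sigma$ has type $\cont\sigma$. A \emph{store} $S$ is a finite type-respecting map from locations to abstract values.

\subsection{Actions and traces}

An \emph{answer} has the form $c(A)^S$, where $c:\sigma$ and $A:\sigma$. A \emph{question} has the form $f(A,d)^S$, where $f:\sigma\to\tau$, $A:\sigma$ and $d:\tau$. We call $c$ or $f$ the \emph{subject}, $A$ the \emph{argument} and $d$ the \emph{return name}. The names in $A$, $d$ and $S$ are \emph{introduced} by the action, and the locations in $\dom S$ are \emph{shared} after it.

There are two \emph{final} actions: $\aend$, available to both players, and $\aerr$, available to O. A dummy P-action $p_0$ has argument $z$, empty store and no subject.

\begin{definition}
A \emph{trace} is a finite alternating sequence $p_0\,o_0\,p_1\,o_1\cdots$ of P- and O-actions in which only the last action may be final. Every question or answer, played by $X$ with store $S$, must satisfy the following.
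\begin{description}
\item[(T1)] Its subject was introduced earlier by the other player.
\item[(T2)] Each name it introduces is owned by $X$, occurs once in the action, and does not occur earlier.
\item[(T3)] $\dom S$ is the least set that contains the previously shared locations, the locations in the argument, and the locations in $S(\ell)$ for each of its members $\ell$. Those not previously shared are owned by $X$.
\end{description}
\end{definition}

The types of arguments and shared locations in a trace are subexpressions of $\theta$. They are therefore $\xx$-types whenever $\theta$ is.

\subsection{Extended syntax and reduction}

Function names become values. Continuation constants take the form $\cont(K,c)$, where $c$ is a continuation name or the symbol $\top$. This symbol stands for the top level and accepts values of any type. We read the constant $\cont K$ as $\cont(K,\top)$, and the abstract value $c$ as $\cont(\bullet,c)$.

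Reduction acts on triples $(M,c,h)$, where $c$ is the \emph{current continuation}. The control rules become
\[
\begin{array}{rcl}
(K[\callcc(x.M)],c,h)&\to&(K[M\{\cont(K,c)/x\}],c,h),\\
(K[\throw{V}{\cont(K',c')}],c,h)&\to&(K'[V],c',h).
\end{array}
\]
The other rules leave $c$ unchanged. Each player allocates only locations that it owns.

\subsection{Configurations and transitions}

A configuration is \emph{active}, $\tup{M,c,\gamma,h}$, or \emph{passive}, $\tup{\gamma,h}$. The environment $\gamma$ maps function names to values and continuation names to pairs $(K,d)$. For such a map $\delta$, the value $A\delta$ is obtained from $A$ by replacing each $f$ with $\delta(f)$ and each $c$ with $\cont\delta(c)$. The heap $h[S]$ is $h$ overwritten and extended by $S$.

The transitions are as follows, where $!$ marks sending and $?$ receiving.
\[
\begin{array}{llcl}
(\tau)&\tup{M,c,\gamma,h}&\xrightarrow{\ \tau\ }&\tup{M',c',\gamma,h'}\quad\text{if }(M,c,h)\to(M',c',h')\\
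(A!)&\tup{V,c,\gamma,h}&\xrightarrow{c(A)^S}&\tup{\gamma\cdot\delta,h}\\
(Q!)&\tup{K[fV],c,\gamma,h}&\xrightarrow{f(A,d)^S}&\tup{\gamma\cdot\delta\cdot[d\mapsto(K,c)],h}\\
(A?)&\tup{\gamma,h}&\xrightarrow{c(A)^S}&\tup{K[A],d,\gamma,h[S]}\quad\text{if }\gamma(c)=(K,d)\\
(Q?)&\tup{\gamma,h}&\xrightarrow{f(A,d)^S}&\tup{\gamma(f)\,A,d,\gamma,h[S]}
\end{array}
\]
In $(A!)$ and $(Q!)$, the domain of $\delta$ is the set of names in $A$ and $S$, and we require $A\delta=V$ and $S(\ell)\delta=h(\ell)$ for all $\ell\in\dom S$. In addition, $\tup{V,\top,\gamma,h}$ sends $\aend$, the configuration $\tup{K[\err\,()],c,\gamma,h}$ sends $\aerr$, and passive configurations receive final actions.

A \emph{run} is a sequence of transitions whose non-$\tau$ labels, preceded by $p_0$, form a trace.

\begin{definition}
$\Tr^P(M)$ is the set of traces of runs of P from $\tup{[z\mapsto M^\lambda],\emptyset}$. For a test $N$, $\Tr^O(N)$ is the set of traces of runs of O from $\tup{N,\top,\emptyset,\emptyset}$.
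\end{definition}

\begin{example}
Let $M$ be $x:\rf\Int\vdash x:={!x}+1$. Then $\Tr^P(M)$ contains
\[
p_0\quad z(\ell,c)^{\ell\mapsto3}\quad c(g)^{\ell\mapsto3}\quad g((),d)^{\ell\mapsto5}\quad d(())^{\ell\mapsto6}\quad\aend .
\]
\end{example}

The following facts hold by induction on the runs of a player $X$.
\begin{description}
\item[(F1)] Configurations are well typed. The domain of $\gamma$ consists of the names introduced by $X$. All other names in the configuration were introduced by the other player, and those in $\gamma(n)$ were introduced before $n$. The heap is defined on the shared locations and on some further locations owned by $X$. For an $\xx$-test, the terms and heap values of O use only $\xx$-types.
\item[(F2)] Runs are closed under renaming. The set of traces is closed under non-empty prefixes, and under extension by any action of the other player that yields a trace.
\end{description}

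\subsection{Correctness}

A trace is \emph{$\err$-successful} if it ends in $\aerr$. It is \emph{$\ter$-successful} if it ends in $\aend$, played by either player. P can play $\aend$ only if $M$ contains a constant $\cont K$, since otherwise $\top$ never occurs in its configurations.

\begin{lemma}[Correctness]\label{lem:cor}
$N\{M^\lambda/z\}\Downarrow_\yy$ iff $\Tr^P(M)\cap\Tr^O(N)$ contains a $\yy$-successful trace.
\end{lemma}
The proof is in Appendix~\ref{apx:cor}.

\section{$\xx$[HOSC]}\label{sec:x}

We now fix one of the eight languages $\xx$ and assume that $\theta$ is an $\xx$-type.

\subsection{Plays}

\emph{Round} $i$ of a trace consists of $p_i$ and $o_i$. If the subject of $p_i$ was introduced by $o_j$, then $j$ is the \emph{parent} $\pi(i)$ of $i$. The \emph{branch} of $i$ is the sequence $0,\dots,\pi(\pi(i)),\pi(i),i$. The \emph{view} of $o_i$ is the concatenation of the rounds on that branch.

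A P-atom is \emph{storable} if $\rf\sigma$ is an $\xx$-type, where $\sigma$ is its type as an abstract value. Thus the storable P-atoms are:
\begin{itemize}
\item all of them in $\HOSC$, and all but continuation names in $\HOS$;
\item the locations, if $\xx$ has ground store;
\item none, if $\xx$ has first-order store or no store.
\end{itemize}

\begin{definition}
A P-atom is \emph{in scope} in round $i$ if it is storable and occurs in one of $p_0,\dots,p_i$, or if it occurs in the argument or as the return name of some $p_j$ with $j$ on the branch of $i$. O-locations are always in scope.
\end{definition}

Scope grows along a branch. A shared location can be out of scope only if $\xx$ has first-order store.

To express bracketing, put $\tp(0)=\top$ and, for non-final $p_i$ with $i>0$,
\[
\tp(i)=\begin{cases}
d&\text{if $p_i$ is a question with return name $d$,}\\
\tp(\pi(i))&\text{if the subject of $p_i$ is the return name of $o_{\pi(i)}$,}\\
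\top&\text{otherwise.}
\end{cases}
\]
The last case arises only when $\theta$ mentions $\mathrm{cont}$.

\begin{definition}
A trace is an \emph{$\xx$-play} if its O-actions satisfy the following.
\begin{description}
\item[(V)] If $o_i$ is not final, its subject and the locations in its argument are in scope, and its store agrees with that of $p_i$ on the locations out of scope.
\item[(B)] Suppose $\xx$ has no control. If $o_i$ is an answer, its subject is $\tp(i)$. If $o_i=\aend$, then $\tp(i)=\top$.
\item[(I)] Suppose $\xx$ has no store. If the views of $o_i$ and $o_j$ are equal up to renaming once their last actions are removed, then the full views are equal up to renaming.
\end{description}
\end{definition}

These are the visibility, bracketing and innocence conditions. They place no constraint on P.

\begin{lemma}\label{lem:disc}
If $N$ is an $\xx$-test, every trace in $\Tr^O(N)$ is an $\xx$-play.
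\end{lemma}

\subsection{Records}

A context without store cannot remember anything outside the current branch. A context with first-order store can remember constants, but it cannot keep a P-location for comparison on another branch. The next definition captures this.

Let $\xx$ have first-order store, and let $\ell$ be a P-location in scope in round $j$. The \emph{address} of $\ell$ in round $j$ consists of the first round $j'$ on the branch of $j$ such that $\ell$ occurs in the argument of $p_{j'}$, together with the leftmost position of $\ell$ in that argument.

\begin{definition}
The \emph{record} of an action $o_i$ of an $\xx$-play $t$ is the following sequence, taken up to renaming.
\begin{itemize}
\item With higher-order or ground store, it is the prefix $p_0\,o_0\cdots p_i\,o_i$.
\item With first-order store, it is the same prefix, modified in each round: the stores are cut down to the locations in scope, and the remaining P-locations are replaced by their addresses.
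\item With no store, it is the view of $o_i$.
\end{itemize}
$\Rec_\xx(t)$ is the set of records of the O-actions of $t$.
\end{definition}

\begin{example}
Suppose P calls an O-function of type $\rf\Int\to\Unit$ twice in a row, each time with a P-location holding $0$, and O returns at once. The $\GOS$ records show whether the two locations are equal. The $\FOS$ records do not.
\end{example}

\begin{lemma}[Replay]\label{lem:replay}
Let $N$ be an $\xx$-test and $t\in\Tr^O(N)$. If $u$ is an $\xx$-play with $\Rec_\xx(u)\subseteq\Rec_\xx(t)$, then $u\in\Tr^O(N)$.
\end{lemma}

Lemmas~\ref{lem:disc} and~\ref{lem:replay}, and Lemma~\ref{lem:def} below, are proved in Appendix~\ref{apx:x}.

\subsection{Full abstraction}

\begin{definition}
$\Succ^\xx_\yy(M)$ is the set of $\yy$-successful $\xx$-plays in $\Tr^P(M)$. We write $M_1\sqsubseteq^\xx_\yy M_2$ if for every $t\in\Succ^\xx_\yy(M_1)$ there is $u\in\Succ^\xx_\yy(M_2)$ with $\Rec_\xx(u)\subseteq\Rec_\xx(t)$.
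\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
$M_1\sqsubseteq^\xx_\yy M_2$ implies $M_1\lesssim^\xx_\yy M_2$.
\end{theorem}
\begin{proof}
Let $N$ be an $\xx$-test with $N\{M_1^\lambda/z\}\Downarrow_\yy$. By Lemmas~\ref{lem:cor} and~\ref{lem:disc}, some $t\in\Succ^\xx_\yy(M_1)$ lies in $\Tr^O(N)$. Choose $u\in\Succ^\xx_\yy(M_2)$ with $\Rec_\xx(u)\subseteq\Rec_\xx(t)$. Lemma~\ref{lem:replay} gives $u\in\Tr^O(N)$, so $N\{M_2^\lambda/z\}\Downarrow_\yy$ by Lemma~\ref{lem:cor}. Now apply Lemma~\ref{lem:thunk}. \qed
\end{proof}

For the converse we need a test that does nothing beyond what a given play records.

\begin{lemma}[Definability]\label{lem:def}
For every $\xx$-play $t$ there is an $\xx$-test $N_t$ such that $t\in\Tr^O(N_t)$, and $\Rec_\xx(u)\subseteq\Rec_\xx(t)$ for all $u\in\Tr^O(N_t)$. The variable $\err$ occurs in $N_t$ only if $t$ ends in $\aerr$.
\end{lemma}

\begin{theorem}[Completeness]\label{thm:complete}
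$M_1\lesssim^\xx_\yy M_2$ implies $M_1\sqsubseteq^\xx_\yy M_2$.
\end{theorem}
\begin{proof}
Let $t\in\Succ^\xx_\yy(M_1)$. By Lemmas~\ref{lem:def} and~\ref{lem:cor}, $N_t\{M_1^\lambda/z\}\Downarrow_\yy$. Hence $N_t\{M_2^\lambda/z\}\Downarrow_\yy$ by Lemma~\ref{lem:thunk}. So $\Tr^P(M_2)\cap\Tr^O(N_t)$ contains a $\yy$-successful trace $u$. It is an $\xx$-play by Lemma~\ref{lem:disc}, and $\Rec_\xx(u)\subseteq\Rec_\xx(t)$ by Lemma~\ref{lem:def}. \qed
\end{proof}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together give the main result.

\begin{theorem}[Full Abstraction]\label{thm:main}
Let $\xx$ be any of $\HOSC$, $\HOS$, $\GOSC$, $\GOS$, $\FOSC$, $\FOS$, $\PCFC$, $\PCF$, and let $\yy\in\{\ter,\err\}$. For all $\HOSC$ terms $\Gamma\vdash M_1,M_2:\tau$ with an $\xx$ boundary,
\[
M_1\lesssim^\xx_\yy M_2\quad\text{iff}\quad M_1\sqsubseteq^\xx_\yy M_2 .
\]
\end{theorem}

Let $\Tr_\xx(M)$ be the set of $\xx$-plays in $\Tr^P(M)$ without final actions. Call such a play \emph{complete} if it ends in some $p_i$ with $\tp(i)=\top$.

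\begin{corollary}[Trace inclusion]\label{cor:incl}
Let $\xx\in\{\HOSC,\GOSC,\HOS,\GOS\}$, and let $M_1,M_2$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item $M_1\lesssim^\xx_\err M_2$ iff $\Tr_\xx(M_1)\subseteq\Tr_\xx(M_2)$.
\item $M_1\lesssim^\xx_\ter M_2$ iff every $t\in\Succ^\xx_\ter(M_1)$ either lies in $\Tr^P(M_2)$ or has a prefix $s$, ending in an O-action, with $s\,\aend\in\Tr^P(M_2)$.
\item Suppose neither term contains a constant $\cont K$. If $\xx$ has control, then $M_1\lesssim^\xx_\ter M_2$ iff $\Tr_\xx(M_1)\subseteq\Tr_\xx(M_2)$. If not, then $M_1\lesssim^\xx_\ter M_2$ iff every complete play in $\Tr_\xx(M_1)$ lies in $\Tr_\xx(M_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Here $\Rec_\xx(u)\subseteq\Rec_\xx(t)$ says that $u$, up to its last O-action, is a renaming of a prefix of $t$. If $u$ ends in a final O-action, that prefix is all of $t$. With (F2), this gives (2). It also shows that $\sqsubseteq^\xx_\err$ is inclusion of the plays ending in $\aerr$.

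Every play ending in a non-final P-action can be extended by $\aerr$. By (F2), membership in $\Tr^P(M)$ of a play ending in an O-action depends only on the preceding prefix. This gives (1).

In (3), P never plays $\aend$. With control, O may play $\aend$ in any round. Without control, it may do so exactly after a complete play. \qed
\end{proof}

\section{Concluding remarks}

\paragraph{Asymmetry}
One might hope to repair the CIU Lemma by allowing two runs of the term, or some other fixed number. For contexts without control this is impossible. With $f$ as in Example~\ref{ex:two}, put
\[
\begin{array}{rcl}
W&=&\lambda g.\ b:=\true;\ g();\ \throw{()}{y},\\
R&=&b:=\false;\ f\,W;\ \ifte{!b}{()}{\Omega},\\
E_k(L)&=&\lett{b=\rf\false}\callcc(y.\ R;\cdots;R;\ L)\qquad(k\text{ copies of }R).
\end{array}
\]
A \emph{start} is an O-question that calls one of the functions $\lambda\_.E_k(L)$ returned by $z$.

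\begin{proposition}\label{prop:k}
Let $\xx$ have no control and let $k\ge1$. The terms $E_k(())$ and $E_k(\Omega)$ generate the same $\xx$-plays with at most $k$ starts, but $E_k(())\not\lesssim^\xx_\yy E_k(\Omega)$ for both $\yy$.
\end{proposition}
\begin{proof}
In the context $C_0$ of Example~\ref{ex:two}, each call of the outer copy to $f$ starts an inner copy and returns with the outer flag set. So the outer copy reaches $L$, and the contexts $C_0$ and $C_0;\err()$ separate the terms.

The two terms behave alike until some copy reaches $L$. That copy must pass $k$ checks of $b$. The checks follow answers to $k$ distinct return names of calls to $f$, all introduced after the copy's own start.

Let $c$ be one of these names. It is introduced by some $p_i$ when $b$ is $\false$, and answered by some $o_j$ when $b$ is $\true$. By (B), $\tp(j)=c$. Hence there is a chain of rounds $i,\dots,\pi(j),j$, all with $\tp$ equal to $c$, in which each O-action but the last is a question answered by the P-action of the next round of the chain.

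P never answers a call to $W$, and it answers calls to $z$ at once. If all questions in the chain were calls to $z$, its rounds would be consecutive and $b$ would not change. So one of them is a start, made in a round whose $\tp$ is $c$. Distinct names $c$ give distinct starts. Counting the copy's own start, there are at least $k+1$. \qed
\end{proof}

\paragraph{Richer types}
The proofs extend to empty, sum and iso-recursive types, with the stored types of the ground and first-order languages unchanged. Abstract values gain the forms $\mathrm{inj}_iA$ and $\mathrm{fold}\,A$. The matching code of Appendix~\ref{apx:x} gains the corresponding clauses, and treats injection tags like constants.

One point needs care, because definability uses default values. Let the \emph{inhabited} types be the least set that contains the base, function and continuation types and is closed under the introduction rules for products, sums, references and recursive types. We allow locations of type $\rf\sigma$ only for inhabited $\sigma$. Every closed value then has an inhabited type, so allocation is never obstructed, and the required defaults exist. This restriction matters: no context can supply a value of type $\mu\alpha.\rf\alpha$, although (T3) would allow the store $\ell\mapsto\mathrm{fold}\,\ell$. We do not treat polymorphism.

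\section{Related Work}

The closest work is that of Jaber and Murawski~\cite{JM21}. From it we take the use of continuation names, the operational forms of visibility and bracketing, and the proof of correctness by merging two configurations. We also reuse their two definability techniques, namely saving names in references and combining lexical scope with a clock. Their models underlie the Kripke normal-form bisimulations of~\cite{JM21b}. Bunting and Murawski~\cite{BM24} study state and control through automata over nested data. Qu\'emerais et al.~\cite{QJSS26} extend visibility to concurrency, for programs that share no locations with the context.

Actions annotated with the shared store appear in Laird's trace model of $\HOS$ terms in $\HOS$ contexts~\cite{Lai07}. They also appear in the nominal game models of general and ground references~\cite{MT11,MT18}, and in their operational counterparts~\cite{Jab15}. Abstract values go back to the ultimate patterns of Lassen and Levy~\cite{LL07}. Our first-order records adapt an idea from Murawski and Tzevelekos's model of Reduced ML~\cite{MT13}: a player who cannot store locations can inspect and compare only some of them.

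Churchill, Laird and McCusker~\cite{CLM10} characterised equivalence in PCF by sets of O-views. Koutavas, Lin and Tzevelekos~\cite{KLT23} gave a related operational account for call-by-value PCF. Our stateless records are such sets of views, used here for programs that need not be innocent, visible or bracketed.

The models cited in the last two paragraphs take the program and the context from the same language. So do the logical relations of Dreyer, Neis and Birkedal~\cite{DNB12} for state and control. In that setting, a second copy of the program gives the context no effect that it did not already have.

\appendix

\section{Additional material for Section~\ref{sec:hosc} (HOSC)}\label{apx:false}

\subsection{Proof of Theorem~\ref{thm:false}}

In the models of~\cite{JM21}, the term is run once, with an initial continuation name $c$ and with abstract values in place of its free variables. We need the following features of these models.
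\begin{itemize}
\item In the $\HOS$ model, O may answer only the top name. After a P-question, this is the return name of that question. After a P-answer on $c$, there is none.
\item In the $\GOSC$ model, O may use only visible names. After P calls an initial function name or answers $c$, these are the names just introduced. After P answers an O-question, they are the names visible before that question together with those just introduced.
\item The $\GOS$ model imposes both conditions. So equality of traces in either of the other two models implies equality in this one.
\end{itemize}

\paragraph{The cases $\HOS$ and $\GOS$}
Take the terms of Example~\ref{ex:two}. Both begin by calling $f$, with some return name $c_1$. Every later P-action is a question with a fresh return name or an answer on $c$. Hence $c_1$ can be answered only by the second action of the trace. At that point $b$ is $\false$, and both terms diverge. In all other traces the code after the call to $f$ is never run and $b$ is never read. So the terms have the same traces. They are separated by $C_0$ for termination, and by $C_0;\err()$ for errors.

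\paragraph{The case $\GOSC$}
We combine a reference cell with the assignment/callback example of~\cite{MT11}, which is also discussed in~\cite{JM21}. Let $\Gamma=b:\Bool,\ f:\Unit\to\Unit$. Put $L_1=(n:=\true;f())$, $L_2=(f();n:=\true)$ and
\[
\begin{array}{rl}
M_i=\mathrm{if}\ b&\mathrm{then}\ \lett{r=\rf(\lambda\_.())}\tup{\lambda\_.(!r)(),\ \lambda g.\,r:=g}\\
&\mathrm{else}\ \lett{n=\rf\false}\tup{\lambda\_.\,\ifte{!n}{()}{L_i},\ \lambda g.()}.
\end{array}
\]
For $b=\true$ the terms behave identically. For $b=\false$, the only name visible after the call to $f$ is its return name, so O must answer it at once. Both terms then return $()$ with $n$ set. The return name never becomes visible again, and $f$ is never called again. So the terms have the same $\GOSC$ traces.

Now consider the $\PCF$ context
\[
\begin{array}{rl}
C_1=&\lett{z=\lambda b.\lambda f.\bullet}\lett{s=z\,\true\,(\lambda\_.())}\\
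&\lett{g=\pi_1(z\,\false\,(\pi_1s))}(\pi_2s)\,g;\ g().
\end{array}
\]
Through the cell, the call to $f$ inside $g$ calls $g$ again. With $M_1$, the second call finds $n$ set and the program terminates. With $M_2$, the recursion never ends. For errors, use $C_1;\err()$. \qed

\section{Additional material for Section~\ref{sec:lts} (HOSC[HOSC])}\label{apx:cor}

\subsection{Proof of Lemma~\ref{lem:cor}}

A \emph{joint run} runs P and O together. Each step is a $\tau$-step of the active player, or an action sent by that player and received by the other. The traces of joint runs are exactly the elements of $\Tr^P(M)\cap\Tr^O(N)$.

Consider a state of a joint run before any final action, and let $\gamma$ be the union of the two environments. Define an erasure of names by
\[
\begin{array}{c}
\era{f}=\era{\gamma(f)},\qquad\era{\top}=\bullet,\qquad\era{c}=\era{d}[\era{K}]\ \text{ if }\gamma(c)=(K,d),\\[1mm]
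\era{\cont(K,c)}=\cont\big(\era{c}[\era{K}]\big),
\end{array}
\]
and homomorphically on all other constructs. By (F1), this is a well-founded recursion on the order in which names were introduced. Erasure preserves values and evaluation contexts, commutes with substitution, and is unaffected by later extensions of $\gamma$.

Let the active player have term $L$ and current continuation $c$. The \emph{program} of the state is $(\era{c}[\era{L}],\era{h})$. Here $h$ is the union of the two heaps, with the active player's values at shared locations. The initial program is $(N\{M^\lambda/z\},\emptyset)$. We make four observations.

\paragraph{(i) A $\tau$-step is one reduction step of the program.}
For the control rules, $\era{\cont(K,c)}$ contains exactly the evaluation context that the program captures or reinstates. Heap operations use only the active player's heap. A location newly allocated by that player is absent from the other heap, by (F1). The remaining rules are immediate.

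\paragraph{(ii) A question or answer leaves the program unchanged.}
After the action we have $\era{A}=\era{V}$, since $A\delta=V$. For an answer on $c$ with $\gamma(c)=(K,d)$,
\[
\era{c}[\era{V}]=\era{d}[\era{K[A]}].
\]
For a question on $f$, the new entry $d\mapsto(K,c)$ gives
\[
\era{c}[\era{K[fV]}]=\era{d}[\era{\gamma(f)\,A}].
\]
At each $\ell\in\dom S$, the receiver's new value $S(\ell)$ has the same erasure as the sender's value $S(\ell)\delta$. Every other location belongs to just one heap and is unchanged.

\paragraph{(iii) The active player can always move.}
By typing, its term is a value or has one of the forms $K[\text{redex}]$, $K[\err\,()]$, $K[fV]$. A redex gives a $\tau$-step. The form $K[\err\,()]$, or a value with current continuation $\top$, gives a final action.

In the other cases, replace by fresh names the function and continuation components of the value to be sent. Do the same for the contents of all shared locations and of all locations that become reachable. The resulting action satisfies (T2). It satisfies (T1) and (T3) by (F1), and the other player can receive it.

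\paragraph{(iv) There is no infinite sequence of actions without a $\tau$-step.}
After an answer on $c$, the current continuation is $\top$ or is older than $c$. So consecutive answers have strictly older subjects. After a question on $f$, the term is the application $\gamma(f)\,A$. If the next step is not $\tau$, it is $\aerr$ or a question on the older name $\gamma(f)$.

\medskip
It follows that a maximal joint run has one of three forms. It may contain infinitely many $\tau$-steps, and then the program diverges. It may end in $\aend$, and then the program has reached a value. It may end in $\aerr$, and then the program has reached some $K[\err\,()]$. Reduction is deterministic up to the choice of fresh locations, so these three outcomes of the program exclude one another. The lemma follows. \qed

\section{Additional material for Section~\ref{sec:x} ($\xx$[HOSC])}\label{apx:x}

\subsection{Stateless tests}

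If $\xx$ has no store, then stores are empty and no atom is storable. In a trace satisfying (V), the subject of each O-action is therefore introduced on its branch. So every view of such a trace is itself a trace.

\begin{lemma}\label{lem:local}
Let $\xx$ have no store, let $N$ be an $\xx$-test, and let $u$ be a trace satisfying (V). Then $u\in\Tr^O(N)$ iff the views of all O-actions of $u$ are in $\Tr^O(N)$.
\end{lemma}
\begin{proof}
Suppose $N$ has a run along $u$ up to $p_i$, and a run along the view of $o_i$ up to $p_i$. We claim that both runs then have the same term and current continuation.

This is clear for $i=0$. For $i>0$, the runs agreed at the start of round $\pi(i)$, by induction. There is no heap, so they made the same reductions. They then sent the same action $o_{\pi(i)}$, and so made the same entry in $\gamma$ for the subject of $p_i$. That entry and $p_i$ determine the new term and continuation, which proves the claim.

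Hence one run can send $o_i$ iff the other can. Both implications now follow by induction on the length of $u$, using (F2) for P-actions. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:disc}}

\paragraph{Condition (V)}
Unstorable P-atoms never occur in the values held in O's heap. Without higher-order store, this follows from typing. In $\HOS$ it holds because terms contain no continuation names, and in $\HOSC$ it is vacuous. We prove the following by induction on the run.
\begin{quote}
$(*)$ Every P-atom in O's term or current continuation during round $i$, or in an entry of $\gamma$ made by $o_i$, is in scope in round $i$.
\end{quote}
This is clear for storable atoms. Round $0$ starts with only $z$. A round $i>0$ starts from the argument and return name of $p_i$ and from an entry made in round $\pi(i)$, and scope grows along branches. Reduction brings no unstorable atom out of the heap. New entries are taken from the term, the current continuation and the heap. This proves $(*)$.

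The subject and argument of $o_i$ come from the term and the current continuation, so they satisfy (V). A location out of scope does not occur in the term during round $i$, so it is not assigned. Its content is a constant, since the store is first-order, and it reappears unchanged in $o_i$.

\paragraph{Condition (B)}
Without control, $\tau$-steps do not change the current continuation. We show by induction that it equals $\tp(i)$ in round $i$. It is $\top$ in round $0$, and it is the return name after a P-question. A P-answer has as its subject the return name of $o_{\pi(i)}$, whose entry has the form $(K,\tp(\pi(i)))$. Condition (B) now follows from the rules for sending answers and $\aend$.

\paragraph{Condition (I)}
By (V) and Lemma~\ref{lem:local}, the views of $o_i$ and $o_j$ lie in $\Tr^O(N)$. By (F2), we may rename one of them so that they agree except in their last actions. Without a heap, a trace determines the configuration in which O next sends an action. That configuration determines the action up to the choice of fresh names. \qed

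\subsection{Proof of Lemma~\ref{lem:replay}}

If $\xx$ has no store, every view of $u$ is a renaming of a view of $t$. The claim follows from (F2) and two applications of Lemma~\ref{lem:local}.

Suppose $\xx$ has a store. By (F2), we may assume that $u$ ends in an O-action, in round $m$ say. Comparing lengths shows that its record is the record of round $m$ of $t$. With higher-order or ground store, $u$ is therefore a renaming of a prefix of $t$, and (F2) applies.

With first-order store, rename $u$ so that the two records are identical. Up to round $m$, the plays then have the same names, parents and O-locations. For $i\le m$, equality of addresses defines a bijection $\rho_i$ from the P-locations in scope in round $i$ of $t$ to those in scope in round $i$ of $u$. Let $\rho_i$ fix names and O-locations. Then $\rho_i$ extends $\rho_{\pi(i)}$. It maps round $i$ of $t$ to round $i$ of $u$, once stores are cut down to the locations in scope.

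Fix a run of $N$ along $t$. We build a run along $u$, round by round, with two invariants:
\begin{itemize}
\item its entries made in round $j$ are the $\rho_j$-images of those made along $t$;
\item between rounds, the two heaps agree on O-locations.
\end{itemize}
At the start of round $i$, the terms and current continuations correspond under $\rho_i$. This follows from the first invariant and $(*)$. The heaps correspond on the locations in scope. Indeed, the shared ones have just been overwritten by corresponding stores, and the others are covered by the second invariant.

By $(*)$, the reductions along $t$ in this round involve only locations in scope. Since $\rho_i$ is injective, their $\rho_i$-images are reductions along $u$, allocating the same O-locations. They end in a configuration that can send the O-action of round $i$ of $u$. For its subject, its argument and the locations in scope, this follows from the correspondence. The other shared locations are unchanged in the heap, and they are unchanged in that action because $u$ satisfies (V). Both invariants are preserved. \qed

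\subsection{Proof of Lemma~\ref{lem:def}}

If $t=p_0$, take $N_t=\Omega$. Otherwise let $o_m$ be the last O-action of $t$. By (F2), only rounds $0,\dots,m$ need be considered. We first treat the case where $\xx$ has a store.

\paragraph{Access to atoms}
Every $\xx$-type has a closed terminating \emph{default} term, built from constants, pairs, $\mathrm{ref}$, $\lambda\_.\Omega$ and $\cont((\lambda\_.\Omega)\bullet)$. The test begins with a preamble that allocates:
\begin{itemize}
\item a counter $\clk$, initially $0$;
\item a cell with default content for each O-location $\ell$ of $t$, bound to a variable $x_\ell$;
\item a register $r_a$ with default content for each storable P-atom $a\ne z$ of $t$.
\end{itemize}
The expression $[a]$ is $z$ if $a=z$, is $!r_a$ if $a$ has a register, and is a variable $x_a$ otherwise. To \emph{bind $a$ to $e$} means to execute $r_a:=e$, or to continue under $\mathrm{let}\ x_a=e$, as appropriate. Without control, continuation names are neither bound nor accessed.

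We now define code $\In_i$ that checks $p_i$ and code $\Out_i$ that produces $o_i$, by downward induction on $i$. The test $N_t$ is the preamble followed by $\Out_0$.

\paragraph{Handlers}
For each name $n$ introduced by O, let $D_n$ be the following term. It increments $\clk$. If the new value is a round $i\le m$ such that $p_i$ has subject $n$, it continues with $\In_i$. Otherwise it diverges.

For a function name $n$, the handler $H_n$ is $\lambda y.D_n$ without control and $\lambda y.\callcc(k.D_n)$ with control. For a continuation name $n$ occurring in an argument or a store, $H_n$ is $\cont((\lambda y.D_n)\bullet)$. For an abstract value $B$ played by O, let $B^\sharp$ be $B$ with each location $\ell$ replaced by $[\ell]$ and each name $n$ by $H_n$.

\paragraph{The code $\Out_i$}
If $o_i$ has a store $S$, the code first executes $[\ell]:=S(\ell)^\sharp$ for every $\ell\in\dom S$ in scope. It then continues according to the table.
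\[
\begin{array}{l|l|l}
o_i&\text{ without control}&\text{ with control}\\\hline
f(A,d)^S\ &\ (\lambda y.D_d)([f]\,A^\sharp)\ &\ (\lambda y.D_d)([f]\,A^\sharp)\\
c(A)^S&\ A^\sharp&\ \throw{A^\sharp}{[c]}\\
\aend&\ ()&\ \throw{()}{\cont\bullet}\\
\aerr&\ \err();\Omega&\ \err();\Omega
\end{array}
\]

\paragraph{The code $\In_i$}
Let $p_i$ have argument $A$ and store $S$. Initially, call the following locations \emph{known}: the O-locations of $t$, the storable P-locations that occur before $p_i$, and the P-locations in scope in round $\pi(i)$. For an expression $e$ without side effects, define the code $\match(e,B)$ by recursion on $B$.
\begin{itemize}
\item If $B$ is a constant, diverge unless $e$ has that value.
\item If $B=\tup{B_1,B_2}$, perform $\match(\pi_1e,B_1)$ and then $\match(\pi_2e,B_2)$.
\item If $B$ is a name, bind it to $e$.
\item If $B$ is a known location, diverge unless $e=[B]$.
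\item If $B$ is an unknown location, diverge if $e=[\ell]$ for some known $\ell$ of the same type. Otherwise bind $B$ to $e$, and count $B$ as known from now on.
\end{itemize}
The code $\In_i$ first performs $\match(y,A)$. If $\xx$ has control and $p_i$ is a question, it binds the return name to $k$. Then, while some known $\ell\in\dom S$ is untreated, it performs $\match(![\ell],S(\ell))$. This loop depends only on $t$, so it is unrolled into straight-line code. By (T3), it treats exactly the locations of $\dom S$ that are in scope. Finally, $\In_i$ continues with $\Out_i$.

\paragraph{Well-formedness}
$\Out_i$ refers only to code for later rounds, so the definition is well founded. The code for round $i$ is nested within the code for its parent. It therefore lies under the bindings made along its branch, and by (V) it needs no others.

Give $\top$ the type $\Unit$. Then $\In_i$ and $\Out_i$ have the type accepted by $\tp(i)$. Without control this uses (B). All branches of $D_n$ have the same type, by the definition of $\tp$. Only $\xx$-types occur, since registers are used only for storable atoms. So $N_t$ is an $\xx$-test, and it mentions $\err$ only if $t$ ends in $\aerr$.

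\paragraph{Behaviour}
Take a run of $N_t$ with trace $u$. Rename it so that the preamble allocates the O-locations of $t$. We show by induction on $i$ that, if O sends an action in round $i$, then $i\le m$ and the following hold after renaming the atoms that are new in that round.
\begin{enumerate}
\item The records of round $i$ in $u$ and in $t$ are identical.
\item O has executed $\Out_i$ in the empty evaluation context, with current continuation $\tp(i)$ and $\clk$ equal to $i$. For each accessed atom $a$ in scope, $[a]$ evaluated to the counterpart of $a$. The counterpart is $a$ itself, except that for a P-location under first-order store it is the location with the same address in $u$.
\item The entries made in round $i$ are the handlers $H_n$, with their variables instantiated as in (2), and the pair $((\lambda y.D_d)\bullet,\tp(i))$ if there is a return name $d$.
\end{enumerate}

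In round $0$, the preamble leads directly to $\Out_0$. Let $i>0$, and suppose O receives an action $p$ with subject $n$. By (3), O enters $D_n$ in the empty evaluation context, with $y$ bound to the argument. If $p$ is a question and $\xx$ has control, $k$ is bound to its return name. The counter becomes $i$. So O diverges unless $i\le m$ and $p_i$ also has subject $n$. In that case the parents agree and the current continuation is $\tp(i)$.

The checks in $\In_i$ concern the argument and the contents of the locations in scope. They succeed exactly when all of the following hold:
\begin{itemize}
\item $p$ has the same constants as $p_i$;
\item $p$ has the counterparts of the initially known locations where $p_i$ has those locations;
\item the other locations in $p$ differ from all these counterparts, and satisfy the same equalities among themselves as in $p_i$.
\end{itemize}
The locations in the last item are P-locations, since all shared O-locations are known. With higher-order or ground store they are new, because all previously shared locations are known. Then (T3) shows that the two stores have corresponding domains, so $p$ equals $p_i$ up to a renaming of new atoms. With first-order store, they are exactly the locations whose address lies in round $i$, so $p$ and $p_i$ contribute the same action to the record. In either case the bindings establish (2).

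Next, $\Out_i$ overwrites every location in scope in the store of $o_i$, and no other shared location. It then sends the counterpart of $o_i$. Without control, an answer or $\aend$ goes to the right continuation by (B). The counter, the registers and the cells allocated by default terms do not occur in the abstract values sent, so they remain unshared. This gives (1) and (3).

By (1), $\Rec_\xx(u)\subseteq\Rec_\xx(t)$. If O receives exactly the P-actions of $t$, all checks succeed and O can choose the names of $t$. So $t\in\Tr^O(N_t)$.

\paragraph{Without store}
Rename each view in $\Rec_\xx(t)$ so that its names depend only on their position, kind, type and owner. The resulting finite set $T$ is a tree, in which the parent of a view is obtained by deleting its last round. Scope and $\tp$ depend only on the view, so they are defined on the nodes of $T$.

By (I), distinct children of a node have distinct last P-actions. If these actions have the same subject, their arguments have the same type and contain no locations. They must therefore differ in some constant.

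Use the construction above with the nodes of $T$ in place of rounds, omitting the preamble and the stores. For a name $n$ introduced by the last action of a node, $D_n$ now selects the unique child whose last P-action has subject $n$ and the same constants as $y$. It diverges if there is none.

Apply the induction above to a trace that consists of a single branch. It shows that such a trace, ending in an O-action, belongs to $\Tr^O(N_t)$ iff it is a renaming of a member of $T$. Lemma~\ref{lem:local} now gives $t\in\Tr^O(N_t)$. Finally, any $u\in\Tr^O(N_t)$ satisfies (V) by Lemma~\ref{lem:disc}. By Lemma~\ref{lem:local}, all its views are then renamings of members of $T$, that is, $\Rec_\xx(u)\subseteq\Rec_\xx(t)$. \qed

\end{document}
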